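\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\cU}{{\cal U}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\hx}{\hat x}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\title{\bf A General Algorithm for Hadronic\\ Jet Cross Sections at Any Order in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a local subtraction algorithm for jet cross sections in hadron-hadron and lepton-hadron collisions that works at every order of perturbative QCD, for any number of jets and for massless or massive partons. It rests on a factorization formula that we prove for any number of loops and legs. The four-dimensional phase space splits into finitely many sectors, and in each of them all singularities of the squared matrix element are powers and logarithms of the separate coordinates. No soft or collinear factorization theorem is assumed, and Glauber, threshold and double-parton-scattering singularities are included. The counterterms are integrated in closed form over their singular variables. Every coefficient in the $\ep$ expansion of the cross section then becomes a finite sum of absolutely convergent integrals. For massless deep inelastic scattering we also exclude pinches at all loop orders, uniformly in the soft and collinear limits, and obtain explicit sectors. The algorithm computes the poles of each partonic contribution; we do not prove that they cancel in the sum.
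\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Precise tests of QCD at colliders rely on fixed-order predictions for observables that are defined by jet algorithms and experimental cuts. At $k$ orders beyond the Born approximation, such a prediction is a sum of terms with $0,1,\dots,k$ additional partons and $k,k-1,\dots,0$ additional loops. These terms diverge separately and are regularized in $d=4-2\ep$ dimensions. The cuts make numerical integration unavoidable, so the poles in $\ep$ must be exposed before the phase-space integrals are done.

At next-to-leading order (NLO) this problem was solved for arbitrary processes by the dipole algorithm of Catani and Seymour \cite{CS} and by the residue method of Ref.~\cite{FKS}. We take three properties of the dipole algorithm as our goal. Its counterterm matches the matrix element point by point in every singular region. The phase space factorizes exactly. The singular variables can be integrated analytically.

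General local schemes now exist at next-to-next-to-leading order (NNLO) \cite{ant,stripper,nested,local}, including results for arbitrary massless processes at hadron colliders. At N$^3$LO, antenna subtraction has been applied to two-jet production in $e^+e^-$ annihilation \cite{n3lo}, and projection to Born kinematics to processes whose inclusive cross section is known \cite{p2b}. Structures for counterterms at arbitrary order have been proposed in Refs.~\cite{allord}. Local Unitarity \cite{LU} cancels final-state singularities locally at any order, but for incoming hadrons it has so far been demonstrated at NLO \cite{CH}. To our knowledge, no local subtraction algorithm has been shown to work at every order when there are hadrons in the initial state.

The main obstacles come from the loops. Beyond tree level, space-like collinear limits depend on the non-collinear partons \cite{CFV}. Loop integrals have `hidden' regions, in which terms of opposite sign cancel in the Symanzik polynomial \cite{hidden}. They are also singular inside the phase space, for example at double-parton-scattering configurations \cite{NS,GS}. A method that starts from a list of singular limits would need to classify all of these at every order.

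In this paper we construct the list of singular limits together with the counterterms. We factorize the singularities in the phase-space variables and in the Feynman parameters at once. We do so in such a way that the factorization survives the integration over the Feynman parameters. The result is an algorithm with the three properties above, valid at \emph{any order}, for one or two incoming hadrons. Unlike the dipoles, the counterterms are not written as universal kernels times Born cross sections. Their coefficients are convergent parametric integrals. We prove that the algorithm terminates and that its output converges, but we have not implemented it, and in its general form it is very expensive.

Section~\ref{gen} outlines the method and states the results, and Sect.~\ref{not} fixes the notation. In Sect.~\ref{res} we factorize the integrand, and in Sect.~\ref{sff} we derive the sector factorization formula. Section~\ref{hh} gives the subtraction formulae. Section~\ref{dis} simplifies the construction for deep inelastic scattering (DIS). We discuss the results in Sect.~\ref{sum}. Appendix~A treats discontinuous observables and Appendix~B contains two examples.

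\section{The general method}
\label{gen}

\subsection{The subtraction procedure}

At a given order the cross section is a finite sum of contributions $\sigma_n$, each with $n$ final-state particles and a fixed number of loops. The ultraviolet and collinear counterterms give contributions of the same kind, with explicit poles in $\ep$ and modified parton densities. It is therefore enough to treat one $\sigma_n$.

We divide the four-dimensional phase space into \emph{sectors}. Each is parametrized by a unit cube, with coordinates $x_1,\dots,x_N$, and
\begin{equation}
\label{sec}
\sigma_n=\sum_{\rm sectors}\int_0^1\prod_{i=1}^N\frac{dx_i}{x_i}\;W(x;\ep)\,F(x)\;.
\end{equation}
Here $F$ is the weight that defines the observable. The function $W$ contains the squared matrix element, with its loop integrals, the parton densities and the Jacobian. The sectors are chosen so that the following \emph{sector factorization formula} holds:
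\begin{equation}
\label{fact}
W(x;\ep)=\sum_{A\subset\{1,\dots,N\}}\;\sum_{a,b,l}\;
\Bigl[\,\prod_{i\in A}x_i^{\,a_i+b_i\ep}\,\ln^{l_i}x_i\Bigr]\;C^A_{abl}(x_{i\notin A};\ep)\;.
\end{equation}
The sum is finite and runs over integers $a_i\le0$, $b_i$ and $l_i\ge0$. For some integer $p$, the functions $\ep^pC^A_{abl}$ are analytic in a disc $|\ep|<\ep_0$ and obey
\begin{equation}
\label{bound}
\bigl|\ep^p\,C^A_{abl}\bigr|\le{\rm const}\prod_{i\notin A}x_i^{1/2}
\end{equation}
on the whole cube. This bound covers all overlapping limits, at arbitrary relative rates.

Let $S_i$ select the terms of Eq.~(\ref{fact}) with $i\in A$. Let $I_i$ select the same terms and integrate them by the rule
\begin{equation}
\label{rule}
\int_0^1\frac{dx}{x}\,x^\mu\ln^lx=\frac{(-1)^l\,l!}{\mu^{l+1}}\;,\qquad \mu=a+b\ep\;.
\end{equation}
For smooth $F$ the product $WF$ also has the form (\ref{fact}), and we shall show that
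\begin{equation}
\label{master}
\sigma_n=\sum_{\rm sectors}\;\sum_{B\subset\{1,\dots,N\}}\int_0^1
\prod_{i\notin B}\Bigl[\frac{dx_i}{x_i}\,(1-S_i)\Bigr]\;\prod_{i\in B}I_i\;(WF)\;.
\end{equation}
The term $B=\emptyset$ is the analogue of the subtracted real cross section $d\sigma^R-d\sigma^A$ of Ref.~\cite{CS}. The other terms are the integrated counterterms, each with its own subtractions.

\subsection{Scope of the algorithm}

The results of this paper are the following.
\begin{enumerate}
\item[$i)$] For any number of particles and loops, and any real masses, a finite algorithm produces sectors in which Eqs.~(\ref{fact},\ref{bound}) hold. The sectors depend only on the graph topologies, the masses and beam kinematics, and a chosen set of algebraic cuts.
\item[$ii)$] If the observable is a smooth weight times those cuts, Eq.~(\ref{master}) holds and can be expanded in $\ep$ under the integral sign. We assume only that $\sigma_n$ exists in dimensional regularization, in the sense of Sect.~\ref{me}.
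\item[$iii)$] If the singularities of $W$ are at most logarithmic, the same sectors serve for all the infrared-safe observables of Sect.~\ref{arb}, including discontinuous ones that were not used in their construction.
\item[$iv)$] For massless DIS, the sector coordinates can be taken to be monomials in ratios of light-cone fractions and in relative transverse velocities. They are found from Newton polytopes alone.
\end{enumerate}

\section{Notation}
\label{not}

\subsection{Phase space and dimensional regularization}

We write $p=(p^+,p^-,k)$, with $p^2=p^+p^--k^2$. The transverse momentum is $k=(\bar k,\tilde k)$, where $\bar k$ has two components and $\tilde k$ has $D=-2\ep$ components. The final-state particles, coloured or not, have masses $m_i\ge0$.

For two incoming hadrons we choose units in which the incoming partons have momenta $(\eta_+,0,0)$ and $(0,\eta_-,0)$, with $0<\eta_\pm<1$. Momentum conservation gives
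\begin{equation}
\eta_+=\sum_ip_i^+\;,\qquad \eta_-=\sum_i\frac{k_i^2+m_i^2}{p_i^+}\;,\qquad k_n=-\sum_{j<n}k_j\;.
\end{equation}
Up to an $\ep$-dependent normalization,
\begin{equation}
\label{sign}
\sigma_n=\int\prod_{i=1}^n\frac{dp_i^+}{p_i^+}\prod_{j=1}^{n-1}d^2\bar k_j\,d^D\tilde k_j\;
\frac{f_+(\eta_+)\,f_-(\eta_-)}{\eta_+\eta_-}\;|\cM_n|^2\,F_J\;.
\end{equation}
The densities $f_\pm(\eta)$ are smooth for $\eta>0$ and vanish for $\eta\ge1$, so partonic cross sections are treated as distributions. The hard scale keeps $\eta$ away from zero, and we may cut off the densities smoothly there.

For DIS the exchanged boson has momentum $q=(1,-1,0)$ and the incoming parton has momentum $p_*=(0,1/\hx,0)$. Then
\begin{equation}
\label{diskin}
\sum_ip_i^+=1\;,\qquad \frac1{\hx}=1+\sum_ip_i^-\;.
\end{equation}
The factor with the densities in Eq.~(\ref{sign}) becomes $\delta(1-\sum p_i^+)\,\hx f_-(\eta_-)$, where $\eta_-=x_B/\hx$ and $x_B$ is the Bjorken variable.

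The integrand depends on the $\tilde k_j$ only through their scalar products. As usual \cite{Collins}, we resolve $\tilde k_j$ into its components along the previous vectors and one orthogonal length. Thus $\tilde k_j\in{\mathbb R}^j\subset{\mathbb R}^{n-1}$, and
\begin{equation}
\label{meas}
d^D\tilde k_j=\frac{\pi^{(D-j+1)/2}}{\Gamma\bigl((D-j+1)/2\bigr)}\;|\tilde k_{jj}|^{D-j}\;d^j\tilde k_j\;,
\end{equation}
where $\tilde k_{jj}$ is the last component. Acting on smooth functions, this measure is entire in $D$. At $D=0$ the product over $j$ sets all $\tilde k_j$ to zero.

\subsection{Jet observables}
\label{obs}

An observable is defined in four dimensions, and its continuation to $d$ dimensions has to be chosen. We evaluate $F_J$ on the on-shell four-vectors $\bar p_i$ that have the same $p_i^+$ and $\bar k_i$ as $p_i$. These components are additive, and $\bar p_i^-\le p_i^-$. Hence soft partons stay soft, collinear pairs stay collinear with the correct total momentum, and a parton along a beam stays along it or becomes soft. Infrared safety is preserved, and the observable is never needed outside four dimensions.

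We write
\begin{equation}
F_J=\Theta\,F\;,
\end{equation}
where $\Theta$ is the characteristic function of a region defined by finitely many polynomial inequalities in the $\bar p_i$. It can be a loose generation cut. It can also be a histogram bin, or a clustering history, for a jet algorithm with algebraic distances. An example is the anti-$k_t$ algorithm with the angular distance $2(\cosh\Delta y-\cos\Delta\phi)$.

We call $F$ \emph{smooth} if it is a smooth function of the energies and velocities of the $\bar p_i$. Smooth functions of smeared energy flows, and smeared single-particle spectra, are of this kind. More general $F$ are considered in Sect.~\ref{arb}.

\subsection{Matrix elements}
\label{me}

A graph with $L$ loops is a finite sum of terms
\begin{equation}
\label{fp}
c(\ep)\int_0^\infty\prod_e d\alpha_e\;\delta\Bigl(1-\sum_e\alpha_e\Bigr)\;{\cal N}\;
\cU^{\,a+(L+1)\ep}\;(\cF-i0)^{\,a'-L\ep}\;.
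\end{equation}
Here $\cU$ and $\cF$ are the Symanzik polynomials, $a$ and $a'$ are integers, and $c$ is meromorphic. All propagators are included, also those outside loops. After the spin sums, the product of the numerators ${\cal N}$ of two graphs is a polynomial in the Feynman parameters, the momentum components and the $1/p_i^+$. Graphs with $\cF\equiv0$ are scaleless and are dropped. For $\cF<0$ we have $(\cF-i0)^\lambda=e^{-i\pi\lambda}|\cF|^\lambda$, with the opposite phase in the conjugate amplitude.

We call the Feynman parameters of the two graphs and the $\tilde k_j$ the \emph{internal variables}. The integral over them need not converge for any $\ep$, so it is defined by analytic continuation. We add $\kappa$ to $D$ and to the exponents of all $\cU$ and $\cF$. The integral then converges for large $\re\kappa$. We continue it to $\kappa=0$ at generic $\ep$ and keep the constant term of its Laurent series; the continuation is constructed in Sect.~\ref{sff}. Whenever dimensional regularization alone defines the integral, there is no pole in $\kappa$ and this is its usual value.

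The result, multiplied by $\Theta$ and by the Jacobian of the sector map, is the function $W$. We say that $\sigma_n$ \emph{exists in dimensional regularization} if the remaining phase-space integral converges absolutely for some interval of $\ep$. Its value near $\ep=0$ is defined by analytic continuation. This condition excludes, for example, integration across a resonance of zero width.

\section{Factorization of the integrand}
\label{res}

For each pair of graphs, let $w_1,\dots,w_N$ be the independent variables among the $p_i^+$ and $\bar k_j$. Let $w_{N+1},\dots,w_M$ be the independent internal variables. All are bounded, and we shift and rescale them to lie in $[0,1]$. Consider the following functions:
\begin{itemize}
\item the $p_i^+$, the energies of the $\bar p_i$, the $\tilde k_{jj}$, and $1-\eta$ for each hadron;
\item the functions whose signs define $\Theta$;
\item for each of the two graphs, $\cU$, $\cF$ and the eliminated Feynman parameter.
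\end{itemize}
They become polynomials in $w$ after multiplication by powers of the $p_i^+$. We denote the product of these polynomials by $P_M$. In this Section we change variables so that each of them factorizes.

\subsection{Normal functions}
\label{norm}

Let $\xi$ range over a unit cube. A \emph{unit} is a function, possibly complex, that is analytic and nowhere zero in a neighbourhood of the closed cube. A function is \emph{normal} if it is a unit times a monomial with integer exponents. We use three elementary facts.

$a)$ If a product of functions analytic on the closed cube is normal, so is each factor. To see this, divide each factor by the highest powers of the $\xi_k$ that divide it. These powers add, so the product of the quotients is a unit, and no quotient can vanish.

$b)$ If an analytic function divided by a normal one is bounded on the open cube, it is analytic on the closed cube. Otherwise it would have a pole at generic points of some face $\xi_k=0$.

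$c)$ The variables $-\ln\xi_k$ map the cube to an orthant. Cut the orthant by finitely many rational hyperplanes through the origin, and triangulate the resulting cones. A simplicial cone with integer generators ${\bf r}_l$ is the image of a new cube under $\xi_k=\prod_l\xi_l'^{\,({\bf r}_l)_k}$. We call this a \emph{monomial subdivision}. It preserves normality and has a monomial Jacobian. If the hyperplane on which two monomials are equal is among the cuts, then in each new cube the smaller one divided by the larger has non-negative exponents.

\subsection{Construction of the charts}
\label{charts}

A \emph{chart} is a map from a unit cube that is analytic on the closed cube, injective on its interior, and has a normal Jacobian. We shall divide $[0,1]^M$, up to a set of measure zero, into the images of finitely many charts in which $P_M$ is normal. The construction follows Jung's method \cite{Jung}, with the real parts of roots used as in Refs.~\cite{Par}, and it is organized as a cylindrical decomposition \cite{CAD}.

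\medskip\noindent{\it Descending steps}\medskip

Given a non-zero real polynomial $P_m(w_1,\dots,w_m)$, put $t=w_m$ and $Y(t)=t(1-t)P_m$. Let $\rho_j$ be the complex roots of $Y$ in $t$. The resultant ${\rm Res}_u\bigl(Y(u),Y(2t-u)\bigr)$ has the roots
\begin{equation}
\label{half}
\tfrac12(\rho_j+\rho_{j'})\;,
\end{equation}
including those with $j=j'$. We remove its repeated factors in $t$ and call the result $\widehat P_m$. With ${\rm lc}$ denoting the leading coefficient in $t$, we define
\begin{equation}
\label{desc}
P_{m-1}={\rm lc}(P_m)\;{\rm lc}(\widehat P_m)\;{\rm disc}_t(\widehat P_m)\;.
\end{equation}
This is a non-zero polynomial in one variable fewer. When we reach $m=N$, we replace $P_N$ by the product of the $P_N$ of all pairs of graphs. We then continue to $m=0$.

\medskip\noindent{\it Ascending steps}\medskip

Since $P_0$ is a constant, we can proceed by induction. Suppose that $P_{m-1}$ is normal in a chart for $w_1,\dots,w_{m-1}$, with coordinates $\xi$. By $a)$, so are the three factors in Eq.~(\ref{desc}).

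We first make the roots analytic. Let $c={\rm lc}(\widehat P_m)$ and let $\nu$ be the degree of $\widehat P_m$. The roots of $\widehat P_m$, multiplied by $c$, are the roots of a monic polynomial with analytic coefficients and normal discriminant. Take a small convex complex neighbourhood $V$ of $[0,1]$. These roots form an unbranched covering of $(V\setminus\{0\})^{m-1}$, whose monodromy is generated by loops around the hyperplanes $\xi_k=0$. After the substitution $\xi_k\to\xi_k^{\nu!}$ the monodromy is trivial. The roots are then single valued and locally bounded, so they extend analytically to $\xi_k=0$. This is the Abhyankar--Jung argument. Their differences divide the discriminant. By $a)$, \emph{the difference of any two distinct roots of $\widehat P_m$ is normal}.

We call the real parts $\re\rho_j$ the \emph{centres}. Since $Y$ is real, Eq.~(\ref{half}) shows that the $\rho_j$ and the centres are all roots of $\widehat P_m$. Distinct roots of $\widehat P_m$ never meet in the open cube. Each centre is therefore one fixed root throughout the cube, and the centres have a fixed order. They include $0$ and $1$, and those in $[0,1]$ are analytic on the closed cube by $b)$.

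We cut $0<t<1$ at the centres and at the midpoints between neighbouring centres. On the half-interval that runs from $\theta$ towards its neighbour $\theta'$ we put
\begin{equation}
\label{tmap}
t=\theta+\tfrac12(\theta'-\theta)\,\tau\;,\qquad 0<\tau<1\;.
\end{equation}
This gives a chart with coordinates $(\xi,\tau)$, in which
\begin{equation}
t-\rho_j=X_0+X_j\;,\qquad X_0=\tfrac12(\theta'-\theta)\tau\;,\qquad X_j=\theta-\rho_j\;.
\end{equation}
The function $X_0$ is normal, and $X_j$ is normal or identically zero.

The essential point is that these two terms cannot cancel. The centre nearest to $t$ is $\theta$, so $|X_0|\le|t-\re\rho_j|\le|t-\rho_j|$. Hence $|X_j|\le2|t-\rho_j|$ and
\begin{equation}
\label{nocanc}
|X_0+X_j|\ge\tfrac13\bigl(|X_0|+|X_j|\bigr)\;.
\end{equation}
We now make a monomial subdivision that orders the monomials of $X_0$ and $X_j$, for every $j$. Dividing $t-\rho_j$ by the larger monomial gives a function analytic on the closed cube. By Eq.~(\ref{nocanc}) it is bounded away from zero, so it is a unit. Thus every $t-\rho_j$ is normal. The polynomial $P_m$ is its leading coefficient times a product of such factors, and is normal as well.

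This completes the induction. The algorithm stops after $M$ descending and $M$ ascending steps, each with finitely many branches.

\medskip\noindent{\it Form of the integrand}\medskip

In a final chart every factor of $P_M$ is normal, and so has a fixed sign. We discard the charts that lie outside the integration region or on which $\Theta=0$. In the others, the $i0$ prescriptions give constant phases. The momentum components and the velocities are bounded and have normal denominators, so they are analytic by $b)$. Including the Jacobian, the integrand is
\begin{equation}
\label{mono}
\prod_{k=1}^M\frac{d\xi_k}{\xi_k}\;\xi_k^{\,a_k+b_k\ep+c_k\kappa}\;g(\xi;\ep,\kappa)\;,
\end{equation}
with integers $a_k,b_k,c_k$. The function $g$ is smooth on the closed cube. Apart from a meromorphic prefactor that depends only on $\ep$, it is entire in $\ep$ and $\kappa$. A smooth weight $F$ can be absorbed into $g$.

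\subsection{Phase space factorization}
\label{align}

The charts obtained at step $m=N$ parametrize the four-dimensional phase space and are common to all graphs. Fix one of them and call its coordinates $y$. All later steps change $y$ only by monomial substitutions. In each final chart we therefore have
\begin{equation}
-\ln y=\pi(-\ln\xi)\;,
\end{equation}
where $\pi$ is an integer linear map of rank $N$. We now subdivide further, so that each $\xi_k$ enters at most one phase-space coordinate.

Let $O$ be the orthant of a final chart. The image $\pi(O')$ of any face $O'$ of $O$ is a rational cone, defined by finitely many linear equations and inequalities. We cut the orthant of $-\ln y$ by all the corresponding hyperplanes, for all faces, charts and pairs of graphs, and triangulate. The resulting simplicial cones $\Sigma$ are the \emph{sectors}. Each of the linear forms has a constant sign, or is zero, on the relative interior of a face $\Sigma'$ of $\Sigma$. Hence, if this relative interior meets $\pi(O')$, then $\Sigma'\subset\pi(O')$.

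Consider a cone $O\cap\pi^{-1}(\Sigma)$ of dimension $M$, and let ${\bf r}$ generate one of its edges. Let $O'$ and $\Sigma'$ be the smallest faces of $O$ and $\Sigma$ that contain ${\bf r}$ and $\pi({\bf r})$ respectively. The face $O'\cap\pi^{-1}(\Sigma')$ contains ${\bf r}$ in its relative interior, so it is the edge itself. Since $\Sigma'\subset\pi(O')$, its image is all of $\Sigma'$. Thus $\Sigma'$ is an edge of $\Sigma$ or the origin.

We triangulate $O\cap\pi^{-1}(\Sigma)$ without adding edges. We choose the generator ${\bf e}_i$ of each edge of $\Sigma$ to be a common integer multiple of all the $\pi({\bf r})$ on that edge. After multiplying each ${\bf r}$ by a positive integer, we have $\pi({\bf r})={\bf e}_i$ or $\pi({\bf r})=0$. Let $x$ be the coordinates of $\Sigma$, and let $\xi$ now denote the coordinates of a cone of the triangulation. Then
\begin{equation}
\label{psf}
x_i=\prod_{k\in K_i}\xi_k\;,\qquad \{1,\dots,M\}=K_0\cup K_1\cup\dots\cup K_N\;,
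\end{equation}
where the sets are disjoint and $K_1,\dots,K_N$ are not empty. The integrand still has the form (\ref{mono}).

No approximation has been made. Every point $x$ of a sector is a set of on-shell momenta that conserve momentum exactly.

\section{Sector factorization formula}
\label{sff}

\subsection{Integration over the internal variables}

We obtain $W$ by integrating Eq.~(\ref{mono}) at fixed $x$ and summing over cones and graphs. The variables in $K_0$ do not enter Eq.~(\ref{psf}). For each of them we use
\begin{equation}
\label{taylor}
\int_0^1\frac{d\xi}{\xi}\,\xi^\lambda g(\xi)=\sum_{j<J}\frac{g_j}{\lambda+j}
+\int_0^1\frac{d\xi}{\xi}\,\xi^\lambda\Bigl[g(\xi)-\sum_{j<J}g_j\xi^j\Bigr]\;,
\end{equation}
where the $g_j$ are Taylor coefficients and $\re\lambda>-J$. The other variables are bounded away from zero at fixed $x$. This gives the meromorphic continuation in $\kappa$ and $\ep$. The constant term at $\kappa=0$ comes from a finite sum of integrands
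\begin{equation}
\label{mono2}
\prod_{k\notin K_0}\frac{d\xi_k}{\xi_k}\;\xi_k^{\,a_k+b_k\ep}\,\ln^{l_k}\xi_k\;\;g(\xi;\ep)\;,
\end{equation}
with $g$ smooth on the closed cube and meromorphic in $\ep$. The logarithms arise from poles in $\kappa$, so $\sum l_k\le|K_0|$.

We choose $\ep_0$ such that $|b_k|\ep_0<1/4$ for all $k$, and such that $g$ has no poles for $0<|\ep|\le\ep_0$. We call a function of one variable \emph{singular} if it is a finite combination of terms $x^\mu\ln^lx$, where $\mu=a+b_k\ep$ with an integer $a\le0$. We call it \emph{regular} if it is bounded by a constant times $x^{1/2}$.

Consider one group $K_i$. We claim that the integral over its variables, at fixed product $x$, is a singular function plus a regular one. Expand $g$ by Taylor's formula in each $\xi_k$ of the group, until the integer part of the exponent in the remainder is positive. Each resulting term is a product of singular monomials in some of the variables and a function of the others that is bounded by ${\rm const}\prod\xi_k^{2/3}$. The integral of the latter function at fixed product $x'$ is bounded by $x'^{\,2/3}$ times a power of $|\ln x'|$, so it is regular.

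It remains to convolve with the singular monomials, one at a time. If $u$ is regular, we write
\begin{equation}
\label{conv}
\int_x^1\frac{dx'}{x'}\Bigl(\frac{x}{x'}\Bigr)^{\mu}\ln^l\frac{x}{x'}\;u(x')
=\Bigl(\int_0^1-\int_0^x\Bigr)\frac{dx'}{x'}\Bigl(\frac{x}{x'}\Bigr)^{\mu}\ln^l\frac{x}{x'}\;u(x')\;.
\end{equation}
Both integrals converge, because $\re\mu<1/4$. The first is $x^\mu$ times a polynomial in $\ln x$. The second is regular, as one sees by setting $x'=xt$. If instead $u=x'^{\mu'}\ln^{l'}x'$ is singular, the left-hand side is elementary. For $\mu\not\equiv\mu'$ it is a singular function with exponents $\mu$ and $\mu'$, whose coefficients contain powers of $1/(\mu-\mu')$. For $\mu\equiv\mu'$ it is proportional to $x^\mu\ln^{l+l'+1}x$. This proves the claim. The only new pole in the disc $|\ep|<\ep_0$ is at $\ep=0$.

All these operations are linear in $g$, and their bounds involve finitely many of its derivatives. They commute with differentiation in the variables of the other groups. We can therefore apply them to $K_1,\dots,K_N$ in turn, and the bounds multiply. This proves Eqs.~(\ref{fact},\ref{bound}), with $l_i<M$, both for $W$ and for $WF$ with smooth $F$. It also gives each $C^A_{abl}$ as a sum of convergent integrals of derivatives of $g$.

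\subsection{Uniqueness and process independence}

For $0<|\ep|<\ep_0$, a function that is both singular and regular is zero. Applying this in each variable shows that the decomposition (\ref{fact}) is unique. The $S_i$ are therefore commuting projectors that act on the function $W$ itself. In given sectors the counterterms are as gauge independent as $W$, and singularities that cancel between graphs leave no counterterm. If the limit of a matrix element is known from a factorization theorem, that knowledge can be used in place of the parametric integrals.

The construction of Sect.~\ref{res} used only the polynomials $P_M$. It did not use the numerators, the colour factors or the parton densities. For given $n$, number of loops and set of masses there are finitely many graph topologies. If all are included, one set of sectors serves all such processes.

\section{Jet cross sections with two initial-state hadrons}
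\label{hh}

This Section uses only the results of Sect.~\ref{sff}, so it applies equally to one incoming hadron.

\subsection{Subtraction term and its integral}

Let $F$ be smooth. In each sector we define the counterterm
\begin{equation}
\label{dsA}
d\sigma^A=\prod_i\frac{dx_i}{x_i}\;\Bigl[1-\prod_i(1-S_i)\Bigr](WF)\;.
\end{equation}
The square bracket is the sum of $\prod_{i\in B}S_i\prod_{i\notin B}(1-S_i)$ over non-empty sets $B$. Each term depends on the $x_i$ with $i\in B$ only through explicit powers and logarithms. Integrating these by Eq.~(\ref{rule}) gives Eq.~(\ref{master}).

We must check that this is the dimensionally regularized value, and that no exponent $\mu$ vanishes identically. Insert $\prod x_i^{s_i}$ into the integral over a sector. By Eqs.~(\ref{psf},\ref{taylor},\ref{mono2}), the result is meromorphic in all the $s_i$ and in $\ep$. Its poles lie at fixed values of $\ep$ and on hyperplanes $s_i+a+b\ep=0$. For $\ep$ in the interval where $\sigma_n$ converges absolutely, it is bounded for $\re s_i>0$. Hence no hyperplane $s_i=0$ is a pole, and the value at $s=0$ is the analytic continuation of the sector integral.

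The same argument applies if we also insert any smooth function of the $x_j$, $j\ne i$, with compact support in their open cube. A term of $S_i(WF)$ with $\mu\equiv0$ would produce a pole at $s_i=0$ for some such function, so there is no such term. For small $\ep$ and large $\re s_i$ we can integrate Eq.~(\ref{fact}) term by term. This gives Eq.~(\ref{master}) with the factors $x_i^{s_i}$ included and $\mu\to\mu+s_i$, and we can continue to $s=0$.

By Eq.~(\ref{bound}), each integrand in Eq.~(\ref{master}), multiplied by a power of $\ep$, is analytic for $|\ep|<\ep_0$ and has an integrable majorant that does not depend on $\ep$. By Cauchy's formula the same majorant applies to each Laurent coefficient. This proves result $ii)$. After the substitution $x_i=u_i^2$ all these integrands are bounded, so their Monte Carlo integration has finite variance.

\subsection{Observables that do not enter the sectors}
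\label{arb}

One usually wants a single calculation to serve many observables. For this Subsection only, we assume that within the cut $\Theta$ the singularities are at most logarithmic:
\begin{equation}
\label{log}
a_i=0\ \mbox{ and }\ b_i<0\quad\mbox{in every term of }W\;.
\end{equation}
This is the behaviour expected from infrared power counting in gauge theories \cite{Sterman,CSS}, and it is the premise of the existing subtraction schemes. We do not prove it.

We call a set $A$ a \emph{singular face} if $\prod_{i\in A}S_i\,W\ne0$. Subsets of singular faces are singular. We use infrared safety in the following form: for each singular face, and almost all values of the other coordinates, $F$ has a limit when the $x_i$ with $i\in A$ tend to zero at arbitrary relative rates. We denote this limit by $\prod_{i\in A}E_i\,F$.

We also require $F$ to be bounded and globally subanalytic. This class contains all functions built in finitely many steps from algebraic operations, comparisons, and analytic functions restricted to compact intervals. It includes cuts on the usual $k_t$, Cambridge/Aachen and anti-$k_t$ jets, since a rapidity difference affects the clustering only when it is smaller than the jet radius.

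Let $W_A$ be the part of Eq.~(\ref{fact}) with a given $A$. In the product $W_AF$ we insert $1=\prod_{i\in A}[E_i+(1-E_i)]$. The term with $E_i$ for $i\in B$, and $1-E_i$ for $i\in A\setminus B$, can be integrated over the $x_i$, $i\in B$, by Eq.~(\ref{rule}). All integrals converge for small negative $\ep$. We then sum over $A\supset B$, using $(1-S_i)+S_i(1-E_i)=1-S_iE_i$, and find
\begin{equation}
\label{master2}
\sigma_n=\sum_{\rm sectors}\;\sum_{B}\int_0^1
\prod_{i\notin B}\Bigl[\frac{dx_i}{x_i}\,(1-S_iE_i)\Bigr]\;\prod_{i\in B}I_iE_i\;\;W\,F\;.
\end{equation}
Here $S_i$ and $I_i$ act only on $W$, and $E_i$ acts only on $F$. The counterterms are now independent of the observable, which is simply evaluated at the limiting momenta.

For any $\delta>0$ and small enough $|\ep|$, we have $|x^{b\ep}\ln^lx|\le{\rm const}\,x^{-\delta}$. Equation~(\ref{master2}) can therefore be expanded under the integral sign if, for some $\delta>0$, all singular faces $A$ and all $B\subset A$,
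\begin{equation}
\label{adm}
\int_0^1\prod_{i\in A\setminus B}\frac{dx_i}{x_i^{1+\delta}}\prod_{i\notin A}\frac{dx_i}{x_i^{1/2}}\;
\Bigl|\prod_{i\in B}E_i\prod_{i\in A\setminus B}(1-E_i)\,F\Bigr|<\infty\;.
\end{equation}
This is proved in Appendix~A, and result $iii)$ follows.

\subsection{Subtraction without limits of matrix elements}

There is also a form of the subtraction in which the coefficients $C^A_{abl}$ are never computed. It is a finite-difference analogue of analytic continuation by partial integration \cite{NP}. Let ${\cal E}_i$ be the finite set of exponents $\mu\not\equiv0$ that the charts allow for $x_i$, and let $M$ take its largest value among the pairs of graphs. Extend $WF$ by zero outside the cube. Let $T_i$ replace $x_i$ by $2x_i$, and put
\begin{equation}
\Delta_i=\prod_{\mu\in{\cal E}_i}(1-2^{-\mu}T_i)^M\;,\qquad
Z_i(\ep)=\prod_{\mu\in{\cal E}_i}(1-2^{-\mu})^M\;.
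\end{equation}

The operator $\Delta_i$ annihilates each $x_i^\mu\ln^lx_i$ for small $x_i$. The integral of what remains is $Z_i$ times the right-hand side of Eq.~(\ref{rule}). Indeed, $dx_i/x_i$ is invariant under $T_i$, so this holds for an exponent with positive real part, and it extends by analytic continuation in the exponent. On an integrable function, $\Delta_i$ preserves integrability and multiplies the integral by $Z_i$.

In both previous Subsections we wrote $WF$ as a sum of terms that are explicit powers and logarithms in some variables and integrable in the others. Therefore, in both cases,
\begin{equation}
\label{master3}
\sigma_n=\sum_{\rm sectors}\;\frac1{Z_1\cdots Z_N}\int_0^1\prod_i\frac{dx_i}{x_i}\;\Delta_1\cdots\Delta_N\,(WF)\;,
\end{equation}
and the integrals can be expanded in $\ep$. The counter-events are now ordinary phase-space points. Their weights are the exact function $W$ times coefficients that are known in closed form. The price is that $W$ is needed to higher orders in $\ep$.

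\subsection{Final formulae}

The calculation of $\sigma_n$ at any order consists of the following steps.
\begin{enumerate}
\item Form the polynomials $P_M$ and descend by Eq.~(\ref{desc}).
\item Ascend by Eq.~(\ref{tmap}) and monomial subdivisions.
\item Subdivide as in Sect.~\ref{align}. This gives the sectors and the possible exponents.
\item Obtain the counterterms from Eqs.~(\ref{taylor},\ref{conv}).
\item Expand Eq.~(\ref{master}) or Eq.~(\ref{master2}) in $\ep$ and integrate numerically.
\end{enumerate}
The first three steps need only resultants, algebraic power series and polyhedral geometry, and they do not depend on the Feynman rules. The fourth can be omitted if Eq.~(\ref{master3}) is used.

\section{Jet cross sections with one initial-state hadron}
\label{dis}

For DIS with massless partons, and with the exchanged boson attached at a single vertex, the steps of Sect.~\ref{charts} can be avoided. Although $\cF$ has terms of both signs, its zeros never pinch the integration contour. We first prove this with a bound that is uniform in all soft and collinear limits.

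\subsection{Absence of pinches}

Regard the $\alpha_e$ as resistances, and label the boson vertex by $0$. Let $G_{uv}$ be the inverse of the graph Laplacian with $G_{0v}=0$. The momentum $p_j$ leaves at a vertex $j$, and $p_*$ enters at a vertex $*$; these vertices need not be distinct. For an edge $e=(u,v)$ we put
\begin{equation}
\ell_e=\frac{X_u-X_v}{\alpha_e}\;,\qquad X_u=\sum_jG_{uj}\,p_j-G_{u*}\,p_*\;.
\end{equation}
The standard network formulae are
\begin{equation}
\label{net}
\frac{\cF}{\cU}=-\sum_e\alpha_e\ell_e^2\;,\qquad
\frac{\partial}{\partial\alpha_e}\frac{\cF}{\cU}=-\ell_e^2\;,\qquad
\sum_e(\phi_u-\phi_v)\,\ell_e=\sum_j\phi_jp_j-\phi_*p_*\;.
\end{equation}
The last one holds for any function $\phi$ on the vertices with $\phi_0=0$. By the matrix-tree theorem, $\cU G_{uv}$ is a sum of square-free monomials of degree $L+1$. Since the partons are massless, $\cF=\cB-\cA$, where
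\begin{equation}
\cA=\sum_{i<j}2p_i\cdot p_j\;\cU G_{ij}\;,\qquad \cB=\sum_j2p_*\cdot p_j\;\cU G_{*j}
\end{equation}
have non-negative coefficients. We put $\cH=\cA+\cB$. For every graph, all $\alpha_e>0$ and all physical momenta in any number of dimensions, we have
\begin{equation}
\label{key}
\sum_e\Bigl|\alpha_e\frac{\partial\cF}{\partial\alpha_e}\Bigr|\;\ge\;\frac{\hx}{6}\,\cH\;.
\end{equation}

To prove this, note that $X_u^+\ge0$, because $p_*^+=0$, and that $\cU X_*^+=\hx\cB$. We choose
\[
\phi_u=\min(X_u^+,X_*^+)\;.
\]
Then $\phi_u-\phi_v=\beta_e\alpha_e\ell_e^+$ with $0\le\beta_e\le1$. We take the minus component of the last formula in Eq.~(\ref{net}), and use $\ell_e^2\le\ell_e^+\ell_e^-$ and Eq.~(\ref{diskin}):
\begin{equation}
\sum_e\beta_e\alpha_e\ell_e^2\le\sum_j\phi_jp_j^--\frac{X_*^+}{\hx}
\le X_*^+\Bigl(\sum_jp_j^--\frac1{\hx}\Bigr)=-X_*^+\;.
\end{equation}
Thus ${\cal K}=\cU\sum_e\alpha_e|\ell_e^2|$ obeys ${\cal K}\ge\hx\cB$. It also obeys ${\cal K}\ge|\cF|$, so $\cH\le|\cF|+2\cB\le3{\cal K}/\hx$. On the other hand,
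\begin{equation}
\cU\alpha_e\ell_e^2=\frac{\alpha_e\partial_e\cU}{\cU}\,\cF-\alpha_e\partial_e\cF\;.
\end{equation}
The coefficients of $\cF$ are non-negative and add up to $L$. Euler's relation gives $(L+1)|\cF|\le\sum|\alpha_e\partial_e\cF|$. Hence ${\cal K}\le2\sum|\alpha_e\partial_e\cF|$, and Eq.~(\ref{key}) follows.

We now use a gradient deformation of the type introduced in Ref.~\cite{NS}:
\begin{equation}
\label{def}
\hat\alpha_e=\alpha_e\,e^{-i\gamma h_e}\;,\qquad h_e=\frac{\alpha_e\partial_e\cF}{\cH}\;,\qquad 0\le\gamma\le\frac1{L+1}\;.
\end{equation}
Since $|h_e|\le1$, each monomial of $\cF$ acquires a phase $e^{-i\varphi}$ with $|\varphi|\le1$ and $\varphi^2\le\gamma\sum h_e^2$. Using $|\sin\varphi-\varphi|\le|\varphi|^3/6$ and Eq.~(\ref{key}), we find for a graph with $n_E$ edges
\begin{equation}
\label{imF}
\im\cF(\hat\alpha)\le-\frac56\,\gamma\,\cH\sum_eh_e^2\le-\frac{5\gamma\,\hx^2}{216\,n_E}\;\cH\;.
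\end{equation}
The real parts of $\cU$ and $\sum\alpha_e$ keep at least half of their original values.

We make Eq.~(\ref{fp}) projective by inserting a power of $\sum\alpha_e$. In logarithmic coordinates, Eq.~(\ref{def}) is a bounded imaginary shift with bounded derivatives, and for large $\re\kappa$ the integrand falls exponentially. No singularity is crossed, and $\cF$ stays on the side prescribed by $-i0$. By Cauchy's theorem we may set $\gamma=1/(L+1)$. Then $|\cF(\hat\alpha)|/\cH$ is bounded above and below by positive constants for all $\hx\ge x_B$. The conjugate amplitude is deformed in the opposite direction.

\subsection{Explicit sectors}

We put $z_i=p_i^+=\zeta_i/\sum_j\zeta_j$, with $\zeta_n=1$, and $v_i=k_i/z_i$. Then
\begin{equation}
2p_i\cdot p_j=z_iz_j\,|v_i-v_j|^2\;,\qquad 2p_*\cdot p_j=\frac{z_j}{\hx}\;,\qquad
\frac1{\hx}=1+\sum_{i<j}z_iz_j\,|v_i-v_j|^2\;.
\end{equation}
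For a spanning tree $T$ on the $n$ partons, we write the differences of the $\bar v_i$ along its edges as $\Lambda r_e\omega_e$. Here the $\omega_e$ are unit vectors and $\Lambda=2n^2/\sqrt{x_B}$. The transverse measure is a product of powers of the $z_i$ and the flat measure in these differences. Let $R_{ij}$ be the sum of the $r_e$ along the path from $i$ to $j$, and put
\begin{equation}
u_{ij}=\frac{|\bar v_i-\bar v_j|^2}{\Lambda^2R_{ij}^2}\le1\;,\qquad \chi_T=\prod_{i<j}\chi(u_{ij})\;.
\end{equation}
The smooth function $\chi\ge0$ vanishes below $1/(4n^2)$ and equals one above $1/n^2$. In a spanning tree of minimal length, no edge on the path is longer than $|\bar v_i-\bar v_j|$, so $\chi_T=1$. The weights $\chi_T/\sum_{T'}\chi_{T'}$ therefore form a partition of unity. We treat the $\tilde v_i$ in the same way, with a second tree and quantities $\tilde r_e$, $\tilde\omega_e$ and $\tilde R_{ij}$.

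On the support of these weights and of the parton density, $\cH$ is comparable, term by term, to
\begin{equation}
\cH_0=\sum_{i<j}z_iz_j\,(R_{ij}^2+\tilde R_{ij}^2)\;\cU G_{ij}+\sum_jz_j\;\cU G_{*j}\;.
\end{equation}
This has constant positive coefficients. We now take the following polynomials in $\zeta$, $r$, $\tilde r$ and $\alpha$:
\begin{itemize}
\item $\sum\zeta_j$, all partial sums of the $r_e$, and all partial sums of the $\tilde r_e$;
\item $\sum_j\zeta_j(1+R_{ij}^2)$, for each $i$;
\item $\sum\alpha_e$, $\cU$ and $(\sum\zeta_j)^2\,\cH_0$, for each of the two graphs;
\item $(\sum\zeta_j)^2+\sum_{i<j}\zeta_i\zeta_j(R_{ij}^2+\tilde R_{ij}^2)$.
\end{itemize}
We set one $\alpha_e$ of each graph to one. We then cut the space of the logarithms of all these variables into simplicial cones, in each of which the monomials of every listed polynomial are ordered \cite{KU}. In the corresponding cubes all the polynomials are normal.

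If the largest monomial of the last polynomial belongs to its second sum, then $1/\hx>\Lambda^2/(4n^4)=1/x_B$ on the support of the weights. The parton density vanishes, and we drop the cone. In the other cones the $z_iz_jR_{ij}^2$ and $z_iz_j\tilde R_{ij}^2$ are bounded and hence smooth. So are $\hx$ and the momenta
\begin{equation}
k_i=\sum_jz_iz_j(v_i-v_j)\;,\qquad p_i^-=\sum_jz_iz_j|v_i-v_j|^2-z_i\Bigl(\frac1{\hx}-1\Bigr)\;.
\end{equation}

On the support, each $|\bar v_i-\bar v_j|$, each $|\tilde v_i-\tilde v_j|$ and $\cH$ is a monomial times a positive smooth function. The same holds for $1+\bar v_i^2$, which is comparable to $\sum_jz_j(1+R_{ij}^2)$. It follows that the weights, the velocities $(2\bar v_i,1-\bar v_i^2)/(1+\bar v_i^2)$, the $h_e$ and the Jacobian of Eq.~(\ref{def}) are smooth. By Eq.~(\ref{imF}), $\cF(\hat\alpha)$ is a monomial times a smooth function that stays in the open lower half-plane.

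The integration over the $\tilde\omega_e$, with the angular part of Eq.~(\ref{meas}), is entire in $D$ and preserves smoothness. The integrand thus has the form (\ref{mono}), with the azimuths $\omega_e$ as smooth parameters. The $\zeta_i$ and $r_e$ are monomials in the $\xi_k$. Sections~\ref{align} and \ref{sff} now apply, with the orthant of $-\ln y$ replaced by ${\mathbb R}^{2n-2}$. This proves result $iv)$.

\subsection{Final formulae}

For massless DIS, a sector is labelled by a spanning tree and by a cone in the space of the $\ln\zeta_i$ and $\ln r_e$. Equations~(\ref{master}), (\ref{master2}) and (\ref{master3}) hold with $\Theta=1$, with $N=2n-2$, and with an additional integral over $n-1$ azimuths. The weight of the tree is included in $W$. Sharp jet cuts are handled by Eq.~(\ref{master2}), under the assumption (\ref{log}). No discriminants or roots have to be computed.

\section{Summary and discussion}
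\label{sum}

\subsection{Summary}

We have shown that local subtraction can be carried out, by one finite algorithm, at every order of perturbation theory for processes with one or two incoming hadrons. The central result is Eq.~(\ref{fact}) with the uniform bound (\ref{bound}). It holds for multi-loop matrix elements in physical kinematics and needs no classification of their singularities. It leads to Eq.~(\ref{master}), in which the counterterms are local, the phase space is exact and the singular integrations are analytic.

Two questions about the dynamics are left open. The first is whether the singularities are always logarithmic. This is needed only for observables that are neither smooth nor built into the sectors. The second is whether the poles cancel between multiplicities. That is the content of the factorization theorem \cite{CSS}. Our formulae express each pole coefficient as a sum of convergent integrals, so they could be used to test it.

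\subsection{Comparison with other general approaches}

The dipole algorithm \cite{CS} and its NNLO successors start from known factorization formulae. At those orders they are far more economical than our method, and their counterterms are products of universal kernels and simpler matrix elements. Each further order, however, requires new limits and a new analysis of their overlaps. Here these are generated by the algorithm. The structure of Eq.~(\ref{master2}) is that of residue subtraction \cite{FKS,stripper}; what we add is a construction of suitable coordinates for all multiplicities and loop orders. Compared with Local Unitarity \cite{LU,CH}, we keep dimensional regularization and explicit poles, but we cover incoming hadrons at all orders.

Sector decomposition \cite{SD} is known to terminate for polynomials with positive coefficients \cite{BW,KU}, and tropical subtraction \cite{trop} has the same restriction. Splitting the parameter space at the zeros of $\cF$ has been used to expose hidden regions \cite{hidden}. Cylindrical decomposition has been used to avoid contour deformations in loop integrals \cite{JOS}. For a cross section one also needs control that is uniform over the phase space and survives the loop integration. This is provided by Eq.~(\ref{psf}).

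The mathematical tools have a long history. Continuation of complex powers by resolution of singularities goes back to Refs.~\cite{Atiyah}, and the antecedents of Sect.~\ref{charts} are Refs.~\cite{Jung,Par,CAD}. The subdivision of Sect.~\ref{align} is the one that makes toric maps equidimensional \cite{AK}. Section~\ref{sff} is an elementary case of Melrose's push-forward theorem \cite{Melrose}, with the dependence on $\ep$ kept explicit. Closely related general results on parametric integrals of complex powers are proved in Ref.~\cite{CCRS}. Our contribution is to turn these tools into a subtraction algorithm for hadronic cross sections with four-dimensional observables, and to prove the bound (\ref{key}). That bound is a quantitative form of the Coleman--Norton argument \cite{CN} for one incoming parton.

\subsection{Future outlook}

The main practical problem is size. The degrees of the polynomials in Eq.~(\ref{desc}) can grow doubly exponentially with the number of variables, and most of the resulting sector boundaries are not singularities of $W$. Section~\ref{dis} shows that one physical inequality can remove all the algebraic steps. With two incoming partons no such inequality can hold everywhere, because real pinches exist \cite{hidden,NS}. It would be useful to find one that holds away from the Glauber and double-scattering configurations, so that Sect.~\ref{charts} is needed only near them.

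\appendix
\section{Discontinuous observables}

In this Appendix we prove Eq.~(\ref{adm}). We use the following theorem \cite{CLR}. The volume of a bounded, globally subanalytic family of sets, depending on a parameter $t$, is a polynomial in subanalytic functions of $t$ and their logarithms. A subanalytic function of one variable has a Puiseux series at $t=0$. Hence a volume that tends to zero with $t$ is bounded by a positive power of $t$.

For a singular face $A'$, let $o_{A'}(t)$ be the oscillation of $F$ over $0<x_i\le t$, $i\in A'$, at fixed values of the other variables. It is bounded and subanalytic. By infrared safety it tends to zero almost everywhere. Let $dm$ be the product of the $dx_i/x_i^{1/2}$ for the other variables, and of the azimuthal measure if there is one. Setting $x_i=u_i^2$, we can apply dominated convergence and then the theorem. This gives
\begin{equation}
\label{osc}
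\int dm\;o_{A'}(t)\le{\rm const}\;t^{\delta_0}
\end{equation}
for some $0<\delta_0\le1$ and all singular faces.

Put $Y=A\setminus B$. If $Y$ is empty, Eq.~(\ref{adm}) is trivial. Otherwise, consider the shell
\[
t/2<\min_{i\in Y}x_i\le t\;,\qquad t=2^{-k}\;.
\]
Put $\vartheta=\delta_0/(2N)$ and $t_j=t^{\vartheta^j}$. Apart from the smallest one, $Y$ contains at most $N-1$ variables. One of the $N$ intervals $(t_j,t_{j+1}]$, $0\le j<N$, therefore contains none of them. Let $Y'\subset Y$ be the set of variables that do not exceed this $t_j$. It is not empty. There are finitely many choices of $j$ and $Y'$, and we treat each separately.

We keep one factor $1-E_i$ with $i\in Y'$ and expand the others. The modulus in Eq.~(\ref{adm}) is then bounded by a finite sum of oscillations $o_{A'}(t_j)$, with $B\cup Y'\subset A'\subset A$. The factors $x_i^{-\delta}$ give at most $(t/2)^{-N\delta}$. Each variable in $Y'$ contributes $\int dx_i/x_i\le k+1$. Each variable in $Y\setminus Y'$ exceeds $t_j^{\vartheta}$, so $dx_i/x_i\le t_j^{-\vartheta}dx_i/x_i^{1/2}$. By Eq.~(\ref{osc}) the shell contributes at most
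\begin{equation}
{\rm const}\;(k+1)^N\,t^{-N\delta}\,t_j^{\,\delta_0-N\vartheta}
\le{\rm const}\;(k+1)^N\,2^{-k(\vartheta^N\delta_0/2-N\delta)}\;.
\end{equation}
The sum over $k$ converges for $\delta<\vartheta^N\delta_0/(2N)$.

\section{Examples}

\subsection*{A pinched loop integral}

For the one-loop bubble with two equal masses above threshold, $\cF$ is proportional to $t^2-y^2$. Here $t=|2\alpha-1|$ and $y$ is the velocity of the pair. We consider
\begin{equation}
J(y)=\int_0^1dt\;(t^2-y^2-i0)^\lambda
\end{equation}
for small $y$. The centres in $[0,1]$ are $0$, $y$ and $1$. On the half-interval $t=y+\frac12(1-y)\tau$ we have $t+y=2y+\frac12(1-y)\tau$, so we must order $y$ and $\tau$. In the cone $\tau>y$ we put $\tau=\xi_1$ and $y=\xi_1\xi_2$, which is Eq.~(\ref{psf}). With respect to $d\tau/\tau$, the integrand is $\xi_1^{2\lambda+1}$ times a unit. Section~\ref{sff} thus predicts the two families of exponents $2\lambda+1+j$ and $j$. Direct integration gives
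\begin{equation}
J=\frac{y^{2\lambda+1}}2\Bigl[e^{-i\pi\lambda}B\bigl(\tfrac12,\lambda+1\bigr)+B\bigl(-\lambda-\tfrac12,\lambda+1\bigr)\Bigr]
+\sum_{j\ge0}\binom{\lambda}{j}\frac{(-y^2)^j}{2\lambda+1-2j}\;.
\end{equation}
The first term is the potential region, which is hidden in the original Feynman parameters. For $\lambda=-1+\kappa$ the two terms in the bracket have opposite poles. Their sum is finite, and $J\to(i\pi/2-{\rm artanh}\,y)/y$, as required by the $i0$ prescription.

\subsection*{The gluon contribution to \boldmath$F_2$ at NLO}

For $\gamma^*g\to q\bar q$ with $F_J=1$, the integrals over $\bar k$ and $\tilde k$ combine into an integral over $\hx$. We put $z=z_1$ and $P=T_R[\hx^2+(1-\hx)^2]$. In units of $\hx\,\alpha_{\rm S}/2\pi$, the four-dimensional integrand is \cite{CS}
\begin{equation}
dz\,\Bigl[P\;\frac{z^2+(1-z)^2}{z(1-z)}+8T_R\,\hx(1-\hx)\Bigr]\;.
\end{equation}
In the sector $z<1/2$ we take $x_1=z/(1-z)$. The $d$-dimensional counterterm is
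\begin{equation}
S_1W=\frac{1}{\Gamma(1-\ep)}\Bigl(\frac{4\pi\mu^2\,\hx}{Q^2(1-\hx)}\Bigr)^{\ep}\;
T_R\Bigl[1-\frac{2\hx(1-\hx)}{1-\ep}\Bigr]\;x_1^{-\ep}\;,
\end{equation}
where $\mu$ is now the scale of dimensional regularization. The operator $I_1$ replaces $x_1^{-\ep}$ by $-1/\ep$. The subtracted integral is $-P+4T_R\,\hx(1-\hx)$. Adding the $\overline{\rm MS}$ collinear counterterm and the mirror sector gives
\begin{equation}
2\,\Bigl\{P\,\ln\frac{(1-\hx)\,Q^2}{\hx\,\mu_F^2}+T_R\bigl[8\hx(1-\hx)-1\bigr]\Bigr\}\;,
\end{equation}
in agreement with Appendix~D of Ref.~\cite{CS}.

\end{document}
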